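\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\QED}{\hfill{\it Q.E.D.}}

\begin{document}

\title{\bf Characteristics Design with Commitment:\\
\Large The Dimension of Product Differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hedonic oligopoly of \cite{miyashita2026} when firms commit to product characteristics before choosing quantities.
A pure subgame-perfect equilibrium exists for any number of asymmetric firms and any number of characteristics.
In every equilibrium, products are spread over their principal directions in comparable amounts, with at most one exception.
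This leads to a sharp law for large markets of identical firms.
If aggregate output is $\rho$ times the length of the consumer's ideal bundle, then an equilibrium whose products span $k\ge2$ dimensions exists when $k<2\rho^2-1$ and does not exist when $k>2\rho^2-1$, however many characteristics are available.
The same threshold governs limit distributions of designs under price competition.
Simultaneous choice of designs and quantities imposes no such ceiling.
Nevertheless, the welfare ranking of monopoly and Cournot oligopoly found under simultaneous choice extends to every subgame-perfect equilibrium when firms are numerous.
\end{abstract}

\section{Introduction}

A firm settles on the design of its product long before it decides how much to sell, and it does so knowing that rivals will respond.
Since \cite{hotelling1929}, product differentiation has therefore been studied mainly through two-stage games.
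With many firms and many characteristics, such games pose three basic questions.
Is there an equilibrium in pure strategies?
How many of the available dimensions do products occupy?
Does competition in design serve society better than monopoly?

We answer these questions in the generalized hedonic-linear (GHL) model of \cite{pellegrino2025}.
\cite{miyashita2026} made characteristics endogenous in this model and solved it for any number of asymmetric firms.
He assumes that designs and outputs are chosen at once, and notes that this buys tractability at some cost in realism.
We keep his demand system and strategy sets, and let designs be chosen first.
A firm's design then changes all of its rivals' outputs, and it may drive some rivals out of the market.

First, Theorem~\ref{thm_exist} shows that a pure subgame-perfect equilibrium exists for all parameter values.
It also gives the exact condition under which all firms choose the consumer's ideal design in equilibrium.

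Second, commitment restricts the geometry of every equilibrium.
Under simultaneous choice, any arrangement of products that adds up to the consumer's ideal bundle at the right outputs is an equilibrium.
Under commitment, a firm is drawn toward axes that many rivals use, because their output adjustments cushion the effect of its sales on its price.
Thinly used directions are therefore abandoned.
Theorem~\ref{thm_balance} shows that all principal directions except the weakest carry the same weight up to a factor of three.

Third, this balance limits the number of dimensions in use.
Products that are spread evenly over many dimensions can add up to the ideal bundle only if total output is large.
Our main result, Theorem~\ref{thm_dim}, finds the exact trade-off.
With many identical firms and aggregate output $\rho$, every dimension $k\ge2$ below
\[
2\rho^2-1
\]
arises in equilibrium, and no dimension above it does.
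With asymmetric firms, the ceiling remains of order $\rho^2$.
Theorem~\ref{thm_price} obtains the same threshold in the large-market limit of the game in which firms set prices.

Finally, Theorem~\ref{thm_welfare} shows that with many firms, timing matters little for welfare.
It also shows that when brands are sufficiently valuable, monopoly outperforms Cournot oligopoly under \emph{every} profile of designs.

\paragraph{Related Literature.}
The closest paper is \cite{miyashita2026}, from which we take the model and the benchmarks in Section~\ref{sec_bench}.
As he reports, \cite{voelkening2025} studies the sequential timing in a symmetric Cournot duopoly without idiosyncratic characteristics and finds that both firms choose the same design.
\cite{rodrigues2026} studies design followed by price competition under a different linear demand system with costly attributes, finding an undifferentiated symmetric equilibrium and treating asymmetric oligopoly numerically.
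We are not aware of earlier results on existence or dimension for the sequential GHL game with more than two firms.

The question of dimension comes from multi-characteristic Hotelling duopolies.
\cite{tabuchi1994}, \cite{ansari1998}, and \cite{irmen1998} obtain equilibria in which the two firms differ along a single characteristic.
We ask the corresponding question for many firms, with a representative consumer in place of unit demands.
That quantity competition attracts firms toward each other is known from \cite{anderson1991}.

On the technical side, our existence proof uses an ordinal potential \citep{monderer1996}.
Absent exit, a best response solves a quadratic problem on a sphere, whose optimality conditions are classical \citep{more1983}.
The configurations in Proposition~\ref{prop_frame} appear in \cite{benedetto2003} as critical points of the frame potential.

\paragraph{Organization.}
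Section~\ref{sec_model} sets up the game.
Section~\ref{sec_eq} treats existence and the structure of equilibria, and Section~\ref{sec_dim} their dimension.
Section~\ref{sec_welfare} turns to welfare and Section~\ref{sec_price} to price competition.
All proofs are in the appendix.

\section{Model}\label{sec_model}

We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and $x_+=\max\{x,0\}$.
For a nonnegative vector $\omega$, let $R(\omega)=\sum_i\omega_i$ and $r(\omega)=2\max_i\omega_i-R(\omega)$.

\subsection{Demand and Profits}

There are $n\ge2$ firms and $m\ge2$ common characteristics.
Firm $i$ chooses a unit vector $a_i\in\R^m$, its \emph{design}, and an output $q_i\ge0$.
As in \cite{miyashita2026}, designs may have negative coordinates.
Let $A=[a_1,\ldots,a_n]$.
Total surplus and firm $i$'s profit are
\begin{align*}
\Omega&=\alpha\Big(\beta^\top Aq-\tfrac12\|Aq\|^2\Big)+\gamma^\top q-\tfrac12\|q\|^2,\\
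\Pi_i&=q_i\big(\gamma_i+\alpha a_i^\top z-q_i\big),\qquad\text{where}\quad z=\beta-Aq.
\end{align*}
Here $\alpha>0$ is the weight on common characteristics, and the unit vector $\beta$ is the consumer's ideal bundle of them.
The \emph{standalone value} $\gamma_i>0$ is the value of firm $i$'s idiosyncratic characteristic net of marginal cost.
We call $z$ the \emph{residual}, and we set
\[
\theta=\frac{\alpha}{2+\alpha}\in(0,1),\qquad g=\frac{\gamma}{2+\alpha},\qquad\bar\gamma=\max_i\gamma_i.
\]

The \emph{dimension} of a profile $A$ is its rank.
Following Miyashita, we speak of \emph{product differentiation} when the dimension is at least two.
We speak of \emph{concentration} when all designs equal $\beta$, and of \emph{polarization} when they are split between $\beta$ and $-\beta$.

\subsection{Timing}

Firms first choose designs simultaneously.
They then observe $A$ and choose outputs simultaneously.

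\begin{lemma}\label{lem_sub}
For every $A$, the quantity subgame has a unique Nash equilibrium. It is characterized by
\begin{equation}\label{eq_q}
q_i=\big(g_i+\theta a_i^\top z\big)_+\quad\text{for all }i,\qquad z=\beta-Aq,
\end{equation}
and firm $i$ earns $(1+\alpha)q_i^2$.
Whatever its rivals' designs, firm $i$ has a design that yields $q_i\ge g_i/(1+\theta)$.
\end{lemma}

From now on, $q$ and $z$ denote the solution of \eqref{eq_q}.
We call $A$ an \emph{equilibrium} if it is the design profile of a pure subgame-perfect equilibrium.
By Lemma~\ref{lem_sub}, this means that no firm can raise its own output by changing its design.

\subsection{Benchmarks}\label{sec_bench}

We use three results of \citet[Lemma~1 and Propositions~1--3]{miyashita2026}.
\begin{enumerate}[(B1)]
\item Let $\omega\ge0$. In a Euclidean space of dimension at least two, $x=\sum_j\omega_ju_j$ for some unit vectors $u_j$ if and only if $r(\omega)\le\|x\|\le R(\omega)$.
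\item If $r(\gamma)\le1\le R(\gamma)$, a monopolist who controls all designs and outputs generates surplus $\Omega^\ddagger=\frac38(\alpha+\|\gamma\|^2)$.
\item Under simultaneous choice, a pair $(A,q)$ with product differentiation is an equilibrium if and only if $q=g$ and $Ag=\beta$. Surplus is then
$\Omega^{\rm d}=\frac\alpha2+\frac{3+2\alpha}{2(2+\alpha)^2}\|\gamma\|^2$.
\end{enumerate}

\section{Cournot Oligopoly with Committed Designs}\label{sec_eq}

\subsection{Equilibrium with Product Concentration/Polarization}

Strategy sets are spheres and best responses can jump, so the usual fixed-point arguments do not apply.
We show instead that a firm whose rivals all lie on the axis through $\beta$ has a best response on that axis.
Of the two ends of the axis, it prefers the one that leaves the shorter residual.

\begin{theorem}\label{thm_exist}
An equilibrium exists for all parameter values. More precisely:
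\begin{enumerate}[\rm i).]
\item A profile with $a_i\in\{\beta,-\beta\}$ for all $i$ is an equilibrium if and only if no single change of sign lowers $\|z\|$. In particular, any minimizer of $\|z\|$ among these profiles is an equilibrium.
\item Concentration is an equilibrium if and only if $R(g)-\min_ig_i\le1$. It is the only equilibrium if $R(g)<1-2\bar\gamma$.
\end{enumerate}
\end{theorem}

When individual standalone values are small, both thresholds in part ii) are close to $R(g)=1$.

\subsection{Equilibrium with Product Differentiation}

Let $A$ have dimension $k$, and let $\mu_1\ge\cdots\ge\mu_k>0$ be the nonzero eigenvalues of $AA^\top$.
They sum to $n$ and are also the nonzero eigenvalues of the cosine-similarity matrix $A^\top A$.
Define
\[
M=I+\theta AA^\top,\qquad\lambda_l=1+\theta\mu_l,\qquad v=\beta-Ag,\qquad t_i=\frac{q_i}{1-\theta a_i^\top M^{-1}a_i}.
\]
If all outputs are positive, \eqref{eq_q} gives $Mz=v$.
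Thus $\lambda_l$ measures how strongly firms' output adjustments dampen extra supply in the $l$-th principal direction.

\begin{lemma}\label{lem_br}
In any equilibrium, all outputs are positive and there are scalars $s_i$ such that
\begin{equation}\label{eq_foc}
z=t_i(M^{-1}-s_iI)a_i,\quad\text{or equivalently}\quad v=t_i(I-s_iM)a_i,\qquad\text{for all }i.
\end{equation}
They satisfy $s_i\lambda_1<3$. If $2\theta q_i\le(\lambda_1-\theta)\min_jq_j$, then $s_i\lambda_1\le2$.

Conversely, a profile with positive outputs is an equilibrium if \eqref{eq_foc} holds with $s_i\lambda_1\le2q_i/t_i$ for all $i$, and
\begin{equation}\label{eq_noexit}
2\theta\max_jq_j\le\max\{1+\theta,\ \lambda_k-\theta\}\cdot\min_jq_j.
\end{equation}
\end{lemma}

Equation \eqref{eq_foc} is the first-order condition for designs.
The bound on $s_i\lambda_1$ says that the firm does not gain by turning toward the most heavily used axis.
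The constant is $2$ when rivals stay active after such a move.
If rivals can be forced out, they cushion less and the move is less attractive, but the constant stays below $3$.

\begin{theorem}\label{thm_balance}
Every equilibrium of dimension $k\ge2$ satisfies $\max_is_i\ge1/\lambda_{k-1}$. Consequently,
\[
\lambda_1<3\lambda_{k-1},
\]
and $\lambda_1\le2\lambda_{k-1}$ if $2\theta\max_jq_j\le(\lambda_1-\theta)\min_jq_j$.
\end{theorem}

The displayed inequality holds for all $n$, $m$, $\alpha$, and $\gamma$.
Written as $\mu_1<3\mu_{k-1}+2/\theta$, it restricts the similarity matrix without reference to costs or brand values.

We can say more about which simultaneous-choice equilibria survive commitment.
Unit vectors form a \emph{tight frame} if $\sum_ia_ia_i^\top$ is a multiple of the orthogonal projection onto their span.
Every design is an eigenvector of $AA^\top$ exactly when the designs split into mutually orthogonal tight frames.

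\begin{proposition}\label{prop_frame}
Suppose that $Ag=\beta$. If $A$ is an equilibrium, then every $a_i$ is an eigenvector of $AA^\top$ and $\lambda_1\le2(\lambda_k-\theta)$.
The converse holds whenever $\min_i\gamma_i/\bar\gamma\ge\min\{\alpha/(1+\alpha),\,2/\mu_k\}$, and in particular for identical firms.
\end{proposition}

Other equilibria miss the ideal bundle, but the next result bounds the gap uniformly in $m$.

\begin{proposition}\label{prop_close}
Consider an equilibrium, and suppose that $R(g)\ge1$ or that the equilibrium is not concentration. Then
\[
\|v\|\le2\bar\gamma,\qquad\|z\|\le\frac{5\bar\gamma}{\sqrt{\theta n}}.
\]
\end{proposition}

\section{The Dimension of Product Differentiation}\label{sec_dim}

Fix $\alpha$, and consider markets indexed by $n$ such that, for some constants $C$, $\rho$, and $H$,
\[
\frac1C\le ng_i\le C\quad\text{for all }i,\qquad R(g)\to\rho,\qquad\frac{n\|g\|^2}{R(g)^2}\to H.
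\]
Scaling $\beta$ and $\gamma$ together does not affect design choices.
This is therefore the same as keeping firms at a fixed size and letting the ideal bundle grow in proportion to their number.
By \eqref{eq_q} and Proposition~\ref{prop_close}, aggregate output converges to $\rho$ along any sequence of equilibria with product differentiation.
The index $H\ge1$ is one plus the squared coefficient of variation of standalone values.

\begin{theorem}\label{thm_dim}
There is $n_0$ such that the following holds for all $n\ge n_0$, all $m$, and all $k\in\{2,\ldots,m\}$.
\begin{enumerate}[\rm i).]
\item If firms are identical, with $g_i=\rho/n$, then an equilibrium of dimension $k$ exists if $k<2\rho^2-1$, and none exists if $k>2\rho^2-1$.
\item In general, an equilibrium of dimension $k$ exists if $k<\rho^2$, and none exists if $k>2H\rho^2$.
\end{enumerate}
\end{theorem}

Under simultaneous choice, every fixed dimension $k\ge2$ arises for large $n$ as soon as $\rho>1$.
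Indeed, one can place $k$ firms on a basis of a subspace containing $\beta$ and use (B1) to position the others in that subspace so that $Ag=\beta$.
Commitment removes most of these outcomes.
With identical firms and $\rho=3/2$, for example, at most three dimensions are used.
If $1<\rho<\sqrt{3/2}$, product differentiation disappears altogether.

The construction behind part i) places the firms at the vertices of a regular simplex around $\beta$.
Each design must have cosine about $1/\rho$ with $\beta$.
The direction $\beta$ then carries a share $1/\rho^2$ of the total weight, and each of the other $k-1$ directions carries $(1-1/\rho^2)/(k-1)$.
The ratio of these shares is
\begin{equation}\label{eq_kappa}
\kappa=\frac{k-1}{\rho^2-1},
\end{equation}
which is below $2$ exactly when $k<2\rho^2-1$.

To rule out every other arrangement, Theorem~\ref{thm_balance} is not enough, since it leaves the weakest direction unrestricted.
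The following inequality closes the gap. Its hypothesis is the large-market form of Lemma~\ref{lem_br}.

\begin{lemma}\label{lem_moment}
Let $a$ be a random unit vector in $\R^k$, $k\ge2$, such that $S=\E[aa^\top]$ is invertible.
Suppose there is $u\in\R^k$ such that every point $a$ of the support satisfies $(I-sS)a=u$ for some $s=s(a)\le2/\|S\|$. Then
\[
\|\E[a]\|^2\le\frac2{k+1}.
\]
\end{lemma}

\begin{remark}
When $k$ divides $n$, the simplex construction works for every $\kappa\in(0,2)$.
Taking $k\ge3$ and $\kappa$ near $2$ shows that no factor below $2$ is possible in Theorem~\ref{thm_balance}.
Taking $\kappa$ near $0$ shows that $\lambda_{k-1}$ cannot be replaced by $\lambda_k$.
We leave open the boundary case $k=2\rho^2-1$ and the exact threshold for asymmetric firms.
\end{remark}

\section{Welfare Implications}\label{sec_welfare}

Although equilibrium designs depend on timing, total surplus hardly does when firms are numerous.

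\begin{theorem}\label{thm_welfare}
Let $\Omega^\ddagger$ and $\Omega^{\rm d}$ be given by the formulas in {\rm(B2)} and {\rm(B3)}.
\begin{enumerate}[\rm i).]
\item If $R(g)\ge1$, every equilibrium satisfies $|\Omega-\Omega^{\rm d}|\le5\alpha\bar\gamma(1+3\bar\gamma)/\sqrt{\theta n}$.
\item If $\|\gamma\|^2>(3+\alpha)/2$, then $\Omega<\Omega^\ddagger$ in the quantity subgame following any profile $A$.
\item For every $\varepsilon>0$ there is $n_0$, depending only on $\alpha$ and $\varepsilon$, with the following property. If $n\ge n_0$, $r(\gamma)\le1$, and $R(g)\ge1$, then every equilibrium yields less surplus than monopoly when $\|\gamma\|>\frac{2+\alpha}{\sqrt{4+3\alpha}}+\varepsilon$, and more when $\|\gamma\|<\frac{2+\alpha}{\sqrt{4+3\alpha}}-\varepsilon$.
\end{enumerate}
\end{theorem}

The cutoff in part iii) is that of \citet[Theorem~2]{miyashita2026}.
It now applies to all equilibria, including polarized ones, so no selection among them is needed.
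Part ii) bears on its interpretation.
When standalone values are large, a regulator who dictated every design but left outputs to Cournot competition would still fall short of monopoly.
The monopolist's advantage in that region requires joint control of outputs.

\section{Extension: Price Competition}\label{sec_price}

Suppose now that firms choose prices in the second stage.
With prices $p$ measured net of marginal cost, GHL demand is
\[
q=(I+\alpha A^\top A)^{-1}(\gamma+\alpha A^\top\beta-p).
\]
Like \cite{rodrigues2026}, we use this affine demand in every subgame, without adjusting for corner solutions.
Each subgame then has a unique Nash equilibrium.
A \emph{price equilibrium} is the design profile of a pure subgame-perfect equilibrium with positive outputs on the equilibrium path.
A sequence of profiles with $n\to\infty$ has \emph{limit dimension} $k$ if the empirical distributions of designs converge weakly to a distribution whose support spans $k$ dimensions.

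\begin{theorem}\label{thm_price}
Fix $\alpha$, $m$, $\rho>0$, and $k\in\{2,\ldots,m\}$, and let $\gamma_i=2\rho/n$ for all $i$.
\begin{enumerate}[\rm i).]
\item If a sequence of price equilibria has limit dimension $k$, then aggregate output converges to $\rho$, and $k\le2\rho^2-1$.
\item If $k<2\rho^2-1$, there are price equilibria, one for each sufficiently large $n$ divisible by $k$, with limit dimension $k$.
\end{enumerate}
\end{theorem}

The mode of competition thus affects the ceiling only through aggregate output.
Given the standalone values, this output is $R(\gamma)/(2+\alpha)$ under quantity competition and $R(\gamma)/2$ under price competition.
Price competition permits more dimensions of differentiation because it leads firms to sell more.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem_sub}}

Profit is strictly concave in $q_i$, with derivative $(2+\alpha)(g_i+\theta a_i^\top z-q_i)$.
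Hence Nash equilibrium is equivalent to \eqref{eq_q}, which gives $\Pi_i=(1+\alpha)q_i^2$.
Moreover, \eqref{eq_q} is the optimality condition for minimizing the strongly convex function $\|q-g\|^2+\theta\|\beta-Aq\|^2$ over $q\ge0$, so it has exactly one solution.

Fix the designs of $i$'s rivals. For $x\in\R^m$, let $Z_i(x)$ be the solution $z$ of
\[
z+\sum_{j\ne i}(g_j+\theta a_j^\top z)_+\,a_j=\beta-x.
\]
This is the residual when firm $i$ supplies $x$ and its rivals respond.
The left side is the gradient of a $1$-strongly convex function of $z$.
So $Z_i$ is well defined and injective, and
\[
\|Z_i(x)-Z_i(x')\|^2\le-(x-x')^\top\big(Z_i(x)-Z_i(x')\big).
\]
For each unit vector $a$, the function $\xi\mapsto a^\top Z_i(\xi a)$ is therefore strictly decreasing and $1$-Lipschitz.
Firm $i$'s output under design $a$ solves $\xi=(g_i+\theta a^\top Z_i(\xi a))_+$. Thus, for any $\xi>0$,
\begin{equation}\label{eq_crit}
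\text{design $a$ yields output at least $\xi$}\iff g_i+\theta a^\top Z_i(\xi a)\ge\xi,
\end{equation}
and likewise with strict inequalities.
If $a^\top Z_i(0)\ge0$, then $a^\top Z_i(\xi a)\ge-\xi$, so \eqref{eq_crit} holds at $\xi=g_i/(1+\theta)$. \QED

\subsection*{Proof of Theorem~\ref{thm_exist}}

i). Suppose that all rivals of firm $i$ choose $\pm\beta$, and let $h(\xi)=\xi+\beta^\top Z_i(\xi\beta)$, a nondecreasing function.
If $x=\xi\beta+x'$ with $x'\perp\beta$, then $Z_i(x)=h(\xi)\beta-x$, so
\[
x^\top Z_i(x)=\xi h(\xi)-\|x\|^2.
\]
On an interval $[-Q,Q]$, the function $\xi h(\xi)$ is maximized at an endpoint.
Indeed, its endpoint values have the nonnegative sum $Q(h(Q)-h(-Q))$, and wherever it is positive it increases as $\xi$ moves away from zero.
By \eqref{eq_crit}, any positive output that some design yields is matched or exceeded by $\beta$ or $-\beta$.

Let $\zeta^\pm\beta$ be the residual and $q^\pm=(g_i\pm\theta\zeta^\pm)_+$ be firm $i$'s output when it chooses $\pm\beta$.
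By Lemma~\ref{lem_sub}, $\max\{q^+,q^-\}>0$. Hence $q^+-q^-$ has the sign of $\zeta^++\zeta^-$.
Since $\zeta^\pm=\beta^\top Z_i(\pm q^\pm\beta)$, we also have $\zeta^+<\zeta^-$.
So $q^+-q^-$ has the sign of $(\zeta^-)^2-(\zeta^+)^2$.
A change of sign is therefore profitable if and only if it lowers $\|z\|$.
There are finitely many sign profiles, so existence follows.

\medskip
ii). Let $\zeta=(1-R(g))/(1+n\theta)$. Under concentration, $z=\zeta\beta$ whenever all firms are active.
If $R(g)\le1$, all firms are active and $0\le\zeta=\zeta^+<\zeta^-$, so concentration is an equilibrium.

Let $R(g)>1$. All firms are active under concentration if it is an equilibrium, by Lemma~\ref{lem_sub}.
They are also active if $R(g)-\min_ig_i\le1$, since then $\theta|\zeta|<\min_ig_i$.
We may therefore assume $\zeta^+=\zeta<0$ and $g_i+\theta\zeta>0$ for all $i$.
Firm $i$ does not gain by switching if and only if $\zeta^-\ge-\zeta$.
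Now $\zeta^-$ is the root of the increasing function
\[
\xi\mapsto\xi+\sum_{j\ne i}(g_j+\theta\xi)_+-(g_i-\theta\xi)_+-1,
\]
whose value at $-\zeta$ is $2(R(g)-g_i-1)$. This gives the stated condition.

Finally, if $R(g)<1-2\bar\gamma$, every profile has $\|v\|\ge1-R(g)>2\bar\gamma$.
Uniqueness then follows from Proposition~\ref{prop_close}, whose proof does not use this theorem. \QED

\subsection*{Proof of Lemma~\ref{lem_br}}

Equilibrium outputs are positive by Lemma~\ref{lem_sub}.
Take any profile with positive outputs, fix $i$, and let $M_i=M-\theta a_ia_i^\top\succeq I$.
The Sherman--Morrison formula gives $t_i=q_i(1+\theta a_i^\top M_i^{-1}a_i)$ and the identity below. The bounds use $M\preceq\lambda_1I$ and $M_i\succeq I$:
\begin{equation}\label{eq_t}
t_iM^{-1}a_i=q_iM_i^{-1}a_i,\qquad\frac{\lambda_1}{\lambda_1-\theta}\le\frac{t_i}{q_i}\le1+\theta.
\end{equation}

Call $d\in\R^m$ a \emph{chord} if $\|q_ia_i+d\|=q_i$.
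By \eqref{eq_crit}, $a_i$ is a best response if and only if every chord satisfies
\[
G(d):=(q_ia_i+d)^\top Z_i(q_ia_i+d)-q_ia_i^\top z\le0.
\]
Say that $d$ \emph{causes no exit} if $\theta a_j^\top M_i^{-1}d\le q_j$ for all $j\ne i$.
In that case $Z_i(q_ia_i+d)=z-M_i^{-1}d$, and so
\[
G(d)=d^\top(z-t_iM^{-1}a_i)-d^\top M_i^{-1}d.
\]
Short chords cause no exit.
At a best response, $z-t_iM^{-1}a_i$ must therefore be a multiple of $a_i$, which is \eqref{eq_foc}.
Every chord has $2q_ia_i^\top d=-\|d\|^2$. Thus, under \eqref{eq_foc}, a chord that causes no exit has
\begin{equation}\label{eq_gain}
G(d)=\Delta_i(d):=\frac{s_it_i}{2q_i}\|d\|^2-d^\top M_i^{-1}d.
\end{equation}
Letting chords shrink, we see that a best response also satisfies
\begin{equation}\label{eq_soc}
\Delta_i(f)\le0\quad\text{for all }f\perp a_i.
\end{equation}

\emph{Bounds on $s_i$.} Consider an equilibrium in which $s_i\lambda_1>2$.
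Let $e$ be a unit eigenvector of $M$ for $\lambda_1$, signed so that $\zeta:=e^\top z\ge0$. By \eqref{eq_foc},
\begin{equation}\label{eq_top}
\zeta=t_j(1/\lambda_1-s_j)\,e^\top a_j\quad\text{for all }j.
\end{equation}
Hence $c:=-e^\top a_i\in[0,1]$. Let $f=M_ie=\lambda_1e+\theta ca_i$.
Then $a_i^\top f=-c(\lambda_1-\theta)$ and $\|f\|\ge e^\top f\ge\lambda_1-\theta$. By \eqref{eq_t},
\[
\Delta_i(f)=\frac{s_it_i}{2q_i}\|f\|^2-e^\top f\ge\Big(\frac{s_i\lambda_1}2-1\Big)e^\top f>0.
\]
So \eqref{eq_soc} forces $c>0$, and then $\zeta>0$. The vector $\tau f$ is a chord for
\begin{equation}\label{eq_tau}
\tau=\frac{2q_ic(\lambda_1-\theta)}{\|f\|^2}\le\frac{2q_ic}{\lambda_1-\theta}\le\frac{2t_ic}{\lambda_1}.
\end{equation}
Since $\Delta_i(\tau f)>0\ge G(\tau f)$, this chord must cause exit: $\theta\tau e^\top a_j>q_j$ for some $j\ne i$.
By \eqref{eq_tau}, this is impossible if $2\theta q_i\le(\lambda_1-\theta)\min_jq_j$, which proves the bound $2$.

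In general, this rival $j$ has $e^\top a_j>0$, so \eqref{eq_top} gives $s_j<1/\lambda_1$.
Then $M^{-1}-s_jI$ is positive definite with eigenvector $e$, and
\[
a_j^\top z=t_ja_j^\top(M^{-1}-s_jI)a_j\ge t_j(1/\lambda_1-s_j)(e^\top a_j)^2=\zeta e^\top a_j.
\]
Hence $\theta\tau e^\top a_j>q_j>\theta\zeta e^\top a_j$, so $\tau>\zeta=ct_i(s_i-1/\lambda_1)$.
With \eqref{eq_tau}, this yields $s_i\lambda_1<3$.

\medskip
\emph{Converse.} Let $j\ne i$. The range of $A$ is invariant under $M_i$, and $M_i\succeq(\lambda_k-\theta)I$ on it.
So $\|M_i^{-1}a_j\|\le1/(\lambda_k-\theta)$.
Next, put $N=(M_i-\theta a_ja_j^\top)^{-1}\preceq I$ and $\nu=a_j^\top Na_j\le1$. Then
\[
\|M_i^{-1}a_j\|=\frac{\|Na_j\|}{1+\theta\nu}\le\frac{\sqrt\nu}{1+\theta\nu}\le\frac1{1+\theta}.
\]
Chords have length at most $2q_i$, so under \eqref{eq_noexit} no chord causes exit.
Since $M_i^{-1}\succeq I/\lambda_1$, the condition $s_i\lambda_1\le2q_i/t_i$ makes \eqref{eq_gain} nonpositive. \QED

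\subsection*{Proof of Theorem~\ref{thm_balance}}

Take orthonormal eigenvectors of $AA^\top$ for $\mu_{k-1}$ and $\mu_k$, and choose $h\ne0$ in their span with $h\perp z$.
By \eqref{eq_foc}, $h^\top M^{-1}a_i=s_ih^\top a_i$. Multiplying by $a_i^\top h$ and summing over $i$,
\[
\frac{h^\top AA^\top h}{\lambda_{k-1}}\le h^\top M^{-1}AA^\top h=\sum_is_i(h^\top a_i)^2\le\big(\max_is_i\big)\,h^\top AA^\top h.
\]
Since $h^\top AA^\top h>0$, we get $\max_is_i\ge1/\lambda_{k-1}$. The rest follows from Lemma~\ref{lem_br}. \QED

\subsection*{Proof of Proposition~\ref{prop_frame}}

If $Ag=\beta$, then $q=g$ and $z=0$.
So \eqref{eq_foc} says that $a_i$ is an eigenvector of $M$ with eigenvalue $\lambda=1/s_i$.
In that case $s_it_i/q_i=1/(\lambda-\theta)$.

Suppose that $A$ is an equilibrium.
If $\lambda_k=\lambda_1$, the claimed inequality holds because $\lambda_1\ge1+\theta>2\theta$.
Otherwise, some $a_i$ has eigenvalue $\lambda_k$, since the designs span the range of $A$.
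A top eigenvector $e$ is orthogonal to this $a_i$ and satisfies $M_ie=\lambda_1e$.
Then \eqref{eq_soc} with $f=e$ gives $\lambda_1\le2(\lambda_k-\theta)$.

The converse follows from Lemma~\ref{lem_br}, using $2\theta/(1+\theta)=\alpha/(1+\alpha)$ and $\lambda_k-\theta\ge\theta\mu_k$. \QED

\subsection*{Proof of Proposition~\ref{prop_close}}

We first show that some $s_i$ is positive. In dimension at least two, this follows from Theorem~\ref{thm_balance}.
In dimension one, suppose that all $s_i\le0$. Then \eqref{eq_foc} makes $z$ a positive multiple of every $a_i$.
From $\beta=z+Aq$ we get $a_i=\beta$ for all $i$ and $1>R(q)>R(g)$, which is the excluded case.

Take $i$ with $s_i>0$. By \eqref{eq_foc} and \eqref{eq_t}, $a_i^\top z\le q_ia_i^\top M_i^{-1}a_i\le q_i$.
So $q_i\le g_i/(1-\theta)=\gamma_i/2$ and $t_i\le\gamma_i$.
The eigenvalues of $I-s_iM$ lie in $(-2,1)$ by Lemma~\ref{lem_br}. Hence $\|v\|\le2\bar\gamma$.

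Let $y=A^\top z=A^\top M^{-1}v$. Since $\sqrt\mu/(1+\theta\mu)\le1/(2\sqrt\theta)$ for all $\mu\ge0$,
\[
\|y\|\le\frac{\bar\gamma}{\sqrt\theta},\qquad\|A^\top M^{-1}z\|\le\frac{\|z\|}{2\sqrt\theta},\qquad\frac{\|y\|}{\lambda_1}\le\frac{\|z\|}{2\sqrt\theta}.
\]
For every $j$, it follows that $q_j=g_j+\theta y_j\le\bar\gamma\big(\frac{1-\theta}2+\sqrt\theta\big)\le\bar\gamma$, so $t_j\le2\bar\gamma$.
Taking the inner product of \eqref{eq_foc} with $z$,
\[
\|z\|^2=t_ja_j^\top M^{-1}z-s_jt_jy_j.
\]
If $s_j\ge0$, then $-s_jt_jy_j\le3t_j|y_j|/\lambda_1$.
If $s_j<0$, then \eqref{eq_foc} gives $y_j\ge-s_jt_j>0$, so $-s_jt_jy_j\le y_j^2$.
Summing over $j$ and applying the Cauchy--Schwarz inequality,
\[
n\|z\|^2\le\|y\|^2+2\bar\gamma\sqrt n\Big(\|A^\top M^{-1}z\|+\frac{3\|y\|}{\lambda_1}\Big)\le\frac{\bar\gamma^2}\theta+4\bar\gamma\sqrt{\frac n\theta}\,\|z\|.
\]
Thus $X=\sqrt{\theta n}\,\|z\|/\bar\gamma$ satisfies $X^2\le1+4X$, so $X<5$. \QED

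\subsection*{Proof of Lemma~\ref{lem_moment}}

Let $\nu_1\ge\cdots\ge\nu_k>0$ be the eigenvalues of $S$, with orthonormal eigenvectors $e_l$. They sum to one.
Note that $s(a)=(1-a^\top u)/a^\top Sa$ is continuous on the support.

Choose a unit vector $h$ in the span of $e_{k-1}$ and $e_k$ with $h\perp S^{-1}u$.
Then $h^\top S^{-1}a=s\,h^\top a$. Multiplying by $a^\top h$ and taking expectations gives $1=\E[s(h^\top a)^2]$.
Since $\E[(h^\top a)^2]\le\nu_{k-1}$, some point of the support has $1/\nu_{k-1}\le s\le2/\nu_1$. This has two consequences.
First, $\nu_{k-1}\ge\nu_1/2$. Writing $\epsilon=\nu_k/\nu_1$, we obtain
\begin{equation}\label{eq_trace}
1\ge\nu_1\Big(1+\frac{k-2}2+\epsilon\Big)=\nu_1\Big(\frac k2+\epsilon\Big).
\end{equation}
Second, $\|u\|\le\|I-sS\|\le1$ at that point.
A point with $s<0$ would give $\|u\|>1$. Hence $0\le s\le2/\nu_1$ on the whole support.

The random variables $X_l=e_l^\top a/\sqrt{\nu_l}$ are orthonormal in $L^2$.
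By Bessel's inequality, the numbers $p_l=(\E X_l)^2$ sum to at most one. Therefore
\begin{equation}\label{eq_bessel}
\|\E[a]\|^2=\sum_l\nu_lp_l\le\nu_1\big(1-(1-\epsilon)p_k\big).
\end{equation}
If $\epsilon\ge1/2$, then \eqref{eq_trace} and \eqref{eq_bessel} give $\|\E[a]\|^2\le\nu_1\le2/(k+1)$.

Let $\epsilon<1/2$. We have $(1-s\nu_k)e_k^\top a=e_k^\top u$, with $1-s\nu_k\in[1-2\epsilon,1]$.
So $X_k$ is a nonzero constant multiple of a random variable $Y$ with values in $[1,K]$, where $K=1/(1-2\epsilon)$.
From $(Y-1)(K-Y)\ge0$ we get the Kantorovich-type bound
\[
\E[Y^2]\le(1+K)\E Y-K\le\frac{(1+K)^2}{4K}(\E Y)^2.
\]
Hence $p_k\ge4K/(1+K)^2=(1-2\epsilon)/(1-\epsilon)^2$. By \eqref{eq_bessel} and \eqref{eq_trace},
\[
\|\E[a]\|^2\le\frac{\nu_1\epsilon}{1-\epsilon}\le\frac1{1-\epsilon}\cdot\frac{\epsilon}{k/2+\epsilon}\le\frac2{k+1}.
\]
\QED

\subsection*{Proof of Theorem~\ref{thm_dim}}

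\emph{Nonexistence in part ii).} Take any sequence of equilibria with $n\to\infty$ and dimensions $k=k_n\ge2$, where $m$ may vary with $n$.
By Proposition~\ref{prop_close}, $\|Ag\|\to1$ and $\|z\|=O(n^{-3/2})$. So $q_i/g_i\to1$ uniformly in $i$, and
\[
\mu_1\ge\frac{\|Ag\|^2}{\|g\|^2}=(1+o(1))\frac n{H\rho^2}.
\]
For large $n$, Lemma~\ref{lem_br} and Theorem~\ref{thm_balance} thus give $s_i\lambda_1\le2$ for all $i$, and $\mu_{k-1}\ge(\mu_1-1/\theta)/2$. Hence
\[
n\ge\mu_1+(k-2)\mu_{k-1}\ge\frac k2\Big(\mu_1-\frac1\theta\Big).
\]
So $k\le2H\rho^2+o(1)$. As $k$ is an integer, $k\le2H\rho^2$ for large $n$.

\medskip
\emph{Nonexistence in part i).} Let $g_i=\rho/n$.
By the previous step, it suffices to consider a sequence of equilibria of constant dimension $k\ge2$.
Identify the range of $A$, which contains $v$, with $\R^k$.
By \eqref{eq_foc}, $a_i^\top M^{-1}a_i\le2/\lambda_1+\|z\|/q_i\to0$, so $nt_i/\rho\to1$ uniformly in $i$.
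Some firm has $0<s_i\lambda_1\le2$, so $\|v\|\le(1+o(1))\rho/n$.
Any firm with $s_i<0$ has $\|v\|\ge t_i(1-s_i\lambda_k)$. Therefore, uniformly in $i$,
\begin{equation}\label{eq_srange}
-o(1)\le s_i\lambda_k\le2\lambda_k/\lambda_1.
\end{equation}

Suppose that $\mu_k/n\to0$ along a subsequence, and let $e$ be a unit eigenvector of $AA^\top$ for $\mu_k$.
Then $s_i\lambda_k\to0$ uniformly, and $e^\top a_i=e^\top v/(t_i(1-s_i\lambda_k))$.
The entries of the nonzero vector $A^\top e$ thus agree up to factors $1+o(1)$.
So some multiple $w$ of $A^\top e$ satisfies $\|w-\1\|=o(\sqrt n)$, and
\[
\|A\1\|\le\sqrt{\mu_k}\,\|w\|+\sqrt{\mu_1}\,\|w-\1\|=o(n).
\]
This contradicts $\|A\1\|/n=\|Ag\|/\rho\to1/\rho$.

Hence $\mu_k/n$ is bounded away from zero, and the numbers $\theta ns_i$ are uniformly bounded by \eqref{eq_srange}.
Along a subsequence, $nv/\rho$ converges to some $u$, and the empirical distribution of designs converges to the law of some random unit vector $a$.
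Then $M/(\theta n)\to S=\E[aa^\top]$, which is invertible.
Each point of the support is a limit of designs, so \eqref{eq_foc} and $s_i\lambda_1\le2$ yield the hypothesis of Lemma~\ref{lem_moment}.
Thus $1/\rho^2=\|\E[a]\|^2\le2/(k+1)$, that is, $k\le2\rho^2-1$.

\medskip
\emph{Existence in part ii).} Let $2\le k<\rho^2$, and fix a $k$-dimensional subspace $V$ containing $\beta$.
Divide the firms into groups of size $k$ and one last group of size between $k$ and $2k-1$.
Give each group of size $k$ an orthonormal basis of $V$.
Give the last group a tight frame of unit vectors spanning $V$. Such frames exist in every size at least $k$ \citep{benedetto2003}.

Let $\omega_B=\|\sum_{i\in B}g_ia_i\|$ for each group $B$.
Then $\omega_B=O(1/n)$, and $\omega_B\ge\sum_{i\in B}g_i/\sqrt k$ for the groups of size $k$.
Since $\rho/\sqrt k>1$, we have $r(\omega)\le1\le R(\omega)$ for large $n$.
By (B1), we can rotate each group within $V$ so that $Ag=\beta$.
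Each group remains a tight frame, so $AA^\top$ is $n/k$ times the projection onto $V$.
For large $n$, this profile is an equilibrium by Proposition~\ref{prop_frame}.

\medskip
\emph{Existence in part i).} Let $2\le k<2\rho^2-1$, so that $\rho>1$ and $\kappa\in(0,2)$ in \eqref{eq_kappa}.
The previous step covers $\kappa<1$. The following construction applies if $\kappa\ge1$ or if $k$ divides $n$.

Let $w_1,\ldots,w_k$ be unit vectors forming a regular simplex centered at the origin of $V\cap\beta^\perp$, and set
\begin{equation}\label{eq_cone}
a^l(c)=c\beta+\sqrt{1-c^2}\,w_l.
\end{equation}
Write $n=n'+j$, where $k$ divides $n'$ and $0\le j<k$.
For $u\in[-2,2]$, let $c=(n/\rho-j-u)/n'$.
Place $n'/k$ firms at each $a^l(c)$ and $j$ firms at $\beta$. Then $v=(\rho u/n)\beta$.
The eigenvalues of $M$ on $\beta$ and on $V\cap\beta^\perp$ are
\[
\lambda_\beta=1+\theta(n'c^2+j),\qquad\lambda_\perp=1+\frac{\theta n'(1-c^2)}{k-1}.
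\]
For large $n$, \eqref{eq_q} is solved by $z=v/\lambda_\beta=O(n^{-2})$, with all outputs positive.
Uniformly in $u$ and $i$, we have $c\to1/\rho$, $\lambda_\beta/\lambda_\perp\to\kappa$, $nq_i\to\rho$, and $nt_i\to\rho$.

The firms on the simplex share a common value $t$ of $t_i$. They satisfy \eqref{eq_foc} with $s_i=1/\lambda_\perp$ if
\[
u=\frac{nt}\rho\,c\Big(1-\frac{\lambda_\beta}{\lambda_\perp}\Big).
\]
The right side is continuous in $u$ and converges uniformly to $u^*=(1-\kappa)/\rho\in(-1,1)$.
So for large $n$ there are solutions $u_n\to u^*$.
For these firms, $s_i\lambda_1\to\max\{\kappa,1\}<2$.
Any firms at $\beta$ satisfy \eqref{eq_foc} with $s_i\lambda_\beta=1-\rho u_n/(nt_i)\to1-u^*<2$.
They are present only when $\kappa\ge1$, and then $\lambda_1/\lambda_\beta\to1$.
Finally, $q_i/t_i\to1$ and $\lambda_k\to\infty$, so the sufficient conditions of Lemma~\ref{lem_br} hold for large $n$.

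Both constructions involve finitely many values of $k$, and their estimates do not depend on $m$. \QED

\subsection*{Proof of Theorem~\ref{thm_welfare}}

i). We have $2\Omega=\alpha(1-\|z\|^2)+\|\gamma\|^2-\|\gamma-q\|^2$, and $\Omega^{\rm d}$ corresponds to $z=0$ and $q=g$.
Since $\gamma-g=(1+\alpha)g$,
\[
\Omega-\Omega^{\rm d}=(1+\alpha)g^\top(q-g)-\tfrac12\|q-g\|^2-\tfrac\alpha2\|z\|^2.
\]
From $q-g=\theta A^\top z$ and $Mz=v$, we get $g^\top(q-g)=\theta(\beta-v)^\top z$ and $\|q-g\|^2=\theta z^\top(v-z)\le\theta\|z\|\|v\|$.
Also, $\|z\|\le\|v\|$ and $(\frac32+\alpha)\theta\le\alpha$.
Hence $|\Omega-\Omega^{\rm d}|\le\alpha\|z\|(1+\frac32\|v\|)$, and Proposition~\ref{prop_close} applies.

\medskip
ii). Let $x=Aq$. By \eqref{eq_q}, $q_i(g_i+\theta a_i^\top z-q_i)=0$ for every $i$. Summing,
\[
\gamma^\top q-(2+\alpha)\|q\|^2+\alpha x^\top(\beta-x)=0.
\]
Adding half of this expression to $\Omega$ and maximizing freely over $x$ and $q$,
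\[
\Omega=\alpha\Big(\frac32\beta^\top x-\|x\|^2\Big)+\frac32\gamma^\top q-\frac{3+\alpha}2\|q\|^2\le\frac{9\alpha}{16}+\frac{9\|\gamma\|^2}{8(3+\alpha)}.
\]
The right side is below $\Omega^\ddagger$ exactly when $\|\gamma\|^2>(3+\alpha)/2$.

\medskip
iii). The squared cutoff is less than $(3+\alpha)/2$, so by part ii) we may assume $\|\gamma\|^2\le(3+\alpha)/2$.
The bound in part i) then tends to zero uniformly in $\gamma$ and $m$. The claim follows from (B2) and
\[
\Omega^{\rm d}-\Omega^\ddagger=\frac\alpha8\Big(1-\frac{(4+3\alpha)\|\gamma\|^2}{(2+\alpha)^2}\Big).
\]
\QED

\subsection*{Proof of Theorem~\ref{thm_price}}

Multiply the ideal bundle and the standalone values by $n/\rho$, so that they become $n\beta/\rho$ and $2$.
This multiplies outputs by $n/\rho$ and leaves design incentives unchanged.
The residual is now $z=n\beta/\rho-Aq$. Define
\[
\ell_j=\alpha a_j^\top(I+\alpha AA^\top)^{-1}a_j,\qquad\phi_j=\frac{1-\ell_j}{2-\ell_j},\qquad\psi_j=2+\alpha a_j^\top z.
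\]
Firm $j$'s demand has own-price slope $-(1-\ell_j)$, and $p_j=\psi_j-q_j$.
The first-order conditions for prices therefore give
\begin{equation}\label{eq_price}
q_j=\phi_j\psi_j,\qquad\Pi_j=\phi_j(1-\phi_j)\psi_j^2,\qquad Lz=\frac{n\beta}\rho-2\sum_j\phi_ja_j,
\end{equation}
where $L=I+\alpha\sum_j\phi_ja_ja_j^\top$.
We have $0<\ell_j\le\alpha/(1+\alpha)$ and $\sum_j\ell_j\le m$.
Hence $\phi_j\ge1/(2+\alpha)$ and $0\le\frac12-\phi_j\le\ell_j/2$.

\medskip
i). \emph{Step 1: The effect of a deviation.}
Write $|x|_L=(x^\top L^{-1}x)^{1/2}\le\|x\|$.
Let firm $i$ switch to $a'=a_i+d$, mark the new values by primes, and put $\epsilon=\max\{|a_i|_L,|a'|_L\}$.
In this step, implied constants depend only on $\alpha$.

The matrices $L$, $L'$, $I+\alpha AA^\top$, and $I+\alpha A'A'^\top$ are all within constant factors of $I+\alpha\sum_{j\ne i}a_ja_j^\top$ in the positive semidefinite order.
So $\ell_i$ is comparable to $|a_i|_L^2$, and $\ell_i,\ell_i'=O(\epsilon^2)$.
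Removing firm $i$ weakly raises each other $\ell_j$ and weakly lowers the total $\sum_j\ell_j=m-\operatorname{tr}(I+\alpha AA^\top)^{-1}$.
The increases thus sum to at most $\ell_i$.
Applying this to both profiles, and noting that $\phi_j$ is $1$-Lipschitz in $\ell_j$,
\[
\sum_{j\ne i}|\phi_j-\phi_j'|\le\ell_i+\ell_i'=O(\epsilon^2).
\]
It follows that $\|L^{-1/2}(L'-L)L^{-1/2}\|=O(\epsilon^2)$.
Hence $x^\top L'^{-1}y=x^\top L^{-1}y+O(\epsilon^2|x|_L|y|_L)$ for all $x,y$. By \eqref{eq_price},
\[
L'(z'-z)=\phi_i\psi_ia_i-\phi_i'(\psi_i+\alpha d^\top z)a'+\sum_{j\ne i}(\phi_j-\phi_j')\psi_ja_j.
\]
Substituting into $\psi_i'-\psi_i=\alpha d^\top z+\alpha a'^\top(z'-z)$ yields
\begin{equation}\label{eq_expand}
\psi_i'-\psi_i=\alpha\Big(1-\frac\alpha2|a'|_L^2\Big)d^\top z-\frac\alpha2\psi_i\,a'^\top L^{-1}d+O\big(\epsilon^3(1+\|z\|)\big).
\end{equation}

\emph{Step 2: The residual is bounded.}
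Suppose that $\|z\|\to\infty$ along a subsequence, and let $e=z/\|z\|$.
By \eqref{eq_price}, $z^\top Lz=O(n\|z\|)$, so $\sum_j(e^\top a_j)^2=o(n)$.
We can thus choose firms $i$ with $e^\top a_i\to0$ and $\ell_i\to0$. They have $\psi_i=o(\|z\|)$.
Let such a firm deviate to $a'=(a_i+\delta e)/\|a_i+\delta e\|$, with $\delta>0$ fixed.
Then $\epsilon\le\delta+o(1)$, and \eqref{eq_expand} gives $\psi_i'/\|z\|\ge\alpha\delta-O(\delta^3)-o(1)$.
For small $\delta$, the firm's profit rises from $o(\|z\|^2)$ to order $\|z\|^2$, a contradiction.

\medskip
\emph{Step 3: The limit conditions.}
Let $P$ be the limit distribution, $S$ its second-moment matrix, and $V$ the range of $S$. We write $S^{-1}$ for the inverse on $V$.
Since $L/n\to\alpha S/2$, the span $V_n$ of the top $k$ eigenvectors of $L$ converges to $V$, and the other eigenvalues are $o(n)$.
Let $y_n$ be the projection of $n\alpha z$ onto $V_n$.

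Given any subsequence, call $a$ \emph{regular} if, along a further subsequence, it is the limit of designs $a_i$ with $\ell_i=O(1/n)$.
Regular points lie in $V$, because $|a_i|_L^2=O(1/n)$.
Their closure contains the support of $P$.
Indeed, any neighborhood of a support point holds a fraction of the firms that is bounded away from zero, and $\sum_j\ell_j\le m$.

Take a regular $a$ and a unit vector $b\in V$.
Let the corresponding firms rotate the $V_n$-component of their design so that $a'\to b$.
Then $d\in V_n$, $d\to b-a$, $\epsilon=O(n^{-1/2})$, and $\frac\alpha2nL^{-1}d\to S^{-1}(b-a)$.
Profit is at most $\psi_i^2/4$ before the deviation and equals $(\frac14-O(n^{-2}))\psi_i'^2$ after it.
Since $0<\psi_i=O(1)$, equilibrium requires $\psi_i'\le\psi_i+O(n^{-2})$. Multiplying \eqref{eq_expand} by $n$,
\begin{equation}\label{eq_limit}
(1+o(1))\,d^\top y_n\le\psi_i\,b^\top S^{-1}(b-a)+o(1).
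\end{equation}

If $\|y_n\|\to\infty$ along a subsequence, we may assume $y_n/\|y_n\|\to b$.
As $k\ge2$, there is a regular $a\ne b$, and the left side of \eqref{eq_limit} diverges to $+\infty$, a contradiction.
So $y_n$ is bounded, and we pass to a subsequence with $y_n\to y\in V$.
The $V_n$-component of $z$ vanishes in the limit, and so does the $V_n^\perp$-component of $a_i$.
Since $z$ is bounded, $\psi_i\to2$. By continuity, for every $a$ in the support of $P$,
\[
d^\top\big(y/2-S^{-1}a\big)\le d^\top S^{-1}d\qquad\text{whenever }d\in V\text{ and }\|a+d\|=1.
\]
Short vectors $d$ show that $y/2-S^{-1}a=-sa$ for some scalar $s$, that is, $(I-sS)a=Sy/2$.
The inequality then reads $s\|d\|^2\le2d^\top S^{-1}d$.
Every direction in $V$ not orthogonal to $a$ is parallel to an admissible $d\ne0$, so $s\le2/\|S\|$.
Thus Lemma~\ref{lem_moment} applies to $P$.

Since $z$ and $y_n$ are bounded, $Lz=o(n)$. By \eqref{eq_price}, the mean of $P$ is $\beta/\rho$, and hence $k\le2\rho^2-1$.
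Also, $\sum_j(a_j^\top z)^2=O(z^\top Lz)=o(n)$, so $\frac1n\sum_jq_j\to1$.
In the original units, aggregate output converges to $\rho$.

\medskip
ii). Let $\eta=1/n$ and $c=1/\rho-\eta(u-\frac k{2\rho})$, with $u\in[-2,2]$.
Place $n/k$ firms at each of the vectors $a^l=a^l(c)\in V$ in \eqref{eq_cone}.
By symmetry, it suffices to consider one firm at $a^1$.
Let it choose any design, and let $b$ be the projection of that design onto $V$.
The number of its rivals at $a^l$ is $n\pi_l$, where $\pi_1=1/k-\eta$ and $\pi_l=1/k$ otherwise.
Working on $V$, define
\begin{gather*}
K=\Big(\eta I+\alpha\sum_l\pi_la^la^{l\top}\Big)^{-1},\qquad D=1+\alpha(1-\|b\|^2)+\alpha\eta\,b^\top Kb,\\
\ell^l=\alpha\eta\,a^{l\top}Ka^l-\frac{(\alpha\eta\,a^{l\top}Kb)^2}D,\qquad\phi^l=\frac{1-\ell^l}{2-\ell^l},\\
N=\Big(\eta I+\alpha\sum_l\pi_l\phi^la^la^{l\top}\Big)^{-1},\qquad\xi=\frac1\eta\Big(\frac\beta\rho-2\sum_l\pi_l\phi^la^l\Big).
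\end{gather*}
By the Sherman--Morrison formula, rivals at $a^l$ have $\ell_j=\ell^l$, and the firm itself has $1/(1-\ell_i)=D$.
Solving \eqref{eq_price}, its profit is $\Pi=DQ^2$, where its output is
\[
Q=\frac{2+\alpha\eta\,b^\top N\xi}{1+D+\alpha(1-\|b\|^2)+\alpha\eta\,b^\top Nb}.
\]

Now treat $\eta$ as a real variable near $0$.
At $\eta=0$, we have $\alpha K=S^{-1}$ and $\alpha N=2S^{-1}$, where $S=\frac1k\sum_la^la^{l\top}$ and $a^{l\top}S^{-1}a^l=k$.
So $2\phi^l=1-\eta k/2+O(\eta^2)$.
Since $\sum_l\pi_la^l=c\beta-\eta a^1$, the vector $\xi$ extends smoothly to $\eta=0$, with value $u\beta+a^1$.
Hence $\Pi$ is smooth in $(b,u,\eta)$ for $\|b\|\le1$ and small $\eta$, and it equals $1/(1+\alpha(1-\|b\|^2))$ at $\eta=0$.
This limit is maximized exactly on the sphere $\|b\|=1$, where its radial derivative is positive.
For small $\eta$, every best response therefore lies in $V$.

On the unit sphere of $V$, the function $F=(\Pi-1)/\eta$ extends smoothly to $\eta=0$. Expanding $DQ^2$ gives
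\[
F(b,u,0)=2b^\top S^{-1}(u\beta+a^1-b).
\]
Let $u^*=(1-\kappa)/\rho$ and $s=\kappa\rho^2$.
At $\eta=0$, we have $(I-sS)a^1=u^*\beta$ and $s\|S\|=\max\{\kappa,1\}<2$. Thus, for $b=a^1+d$ on the sphere,
\[
F(b,u^*,0)-F(a^1,u^*,0)=s\|d\|^2-2d^\top S^{-1}d\le-\Big(\frac2{\|S\|}-s\Big)\|d\|^2.
\]
So $a^1$ is the unique maximizer, and it is nondegenerate.

For all $(u,\eta)$, the function $F$ is invariant under the orthogonal maps that permute $w_2,\ldots,w_k$ and fix $\beta$ and $w_1$.
Its gradient along the sphere at $b=a^1(c)$ therefore lies in the span of $\beta$ and $w_1$.
It equals $\chi(u,\eta)(\sqrt{1-c^2}\,\beta-cw_1)$ for a smooth scalar function $\chi$.
We have $\chi(u^*,0)=0$ and $\partial_u\chi(u^*,0)=2\rho^2\sqrt{1-\rho^{-2}}>0$.
By the implicit function theorem, $\chi(u(\eta),\eta)=0$ for some $u(\eta)\to u^*$.

The functions $F(\cdot,u(\eta),\eta)$ converge in $C^2$ to $F(\cdot,u^*,0)$.
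For small $\eta$, they therefore have a single critical point in a fixed neighborhood of $a^1(1/\rho)$, and it is their global maximizer.
This point is $a^1(c)$, so no firm gains by deviating.
On the equilibrium path $Q\to1$, so outputs are positive.
The profiles are thus price equilibria, and their limit dimension is $k$. \QED

\begin{thebibliography}{99}

\bibitem[Anderson and Neven(1991)]{anderson1991}
Anderson, S.~P. and D.~J. Neven (1991). Cournot competition yields spatial agglomeration. \emph{International Economic Review} 32, 793--808.

\bibitem[Ansari et~al.(1998)]{ansari1998}
Ansari, A., N. Economides, and J. Steckel (1998). The max-min-min principle of product differentiation. \emph{Journal of Regional Science} 38, 207--230.

\bibitem[Benedetto and Fickus(2003)]{benedetto2003}
Benedetto, J.~J. and M. Fickus (2003). Finite normalized tight frames. \emph{Advances in Computational Mathematics} 18, 357--385.

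\bibitem[Hotelling(1929)]{hotelling1929}
Hotelling, H. (1929). Stability in competition. \emph{Economic Journal} 39, 41--57.

\bibitem[Irmen and Thisse(1998)]{irmen1998}
Irmen, A. and J.-F. Thisse (1998). Competition in multi-characteristics spaces: Hotelling was almost right. \emph{Journal of Economic Theory} 78, 76--102.

\bibitem[Miyashita(2026)]{miyashita2026}
Miyashita, M. (2026). Characteristics design: A hedonic approach to optimal product differentiation. arXiv:2601.21573.

\bibitem[Monderer and Shapley(1996)]{monderer1996}
Monderer, D. and L.~S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14, 124--143.

\bibitem[Mor\'e and Sorensen(1983)]{more1983}
Mor\'e, J.~J. and D.~C. Sorensen (1983). Computing a trust region step. \emph{SIAM Journal on Scientific and Statistical Computing} 4, 553--572.

\bibitem[Pellegrino(2025)]{pellegrino2025}
Pellegrino, B. (2025). Product differentiation and oligopoly: A network approach. \emph{American Economic Review} 115, 1170--1225.

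\bibitem[Rodrigues(2026)]{rodrigues2026}
Rodrigues, A. (2026). Endogenous product design: A linear demand approach. arXiv:2602.02833.

\bibitem[Tabuchi(1994)]{tabuchi1994}
Tabuchi, T. (1994). Two-stage two-dimensional spatial competition between two firms. \emph{Regional Science and Urban Economics} 24, 207--227.

\bibitem[Voelkening(2025)]{voelkening2025}
Voelkening, D. (2025). Working paper, cited here as described by Miyashita (2026) and Rodrigues (2026).

\end{thebibliography}

\end{document}
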